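\documentclass[11pt,reqno]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,amsthm,mathtools,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{On short generators under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Gromov's bound on the number of short generators of the fundamental group holds at every base point under a lower Ricci curvature bound in dimension three, which is the largest possible dimension. If the universal cover is non-collapsed, we prove the bound up to dimension five. Consequences for open manifolds are given.
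\end{abstract}

\maketitle

\section{Introduction}

A \emph{short basis} of a complete pointed Riemannian manifold $(M,p)$ is a sequence $\gamma_1,\gamma_2,\dots$ in $\pi_1(M,p)$ in which each $\gamma_k$ is a shortest element outside the subgroup generated by its predecessors. Here the length of an element is the least length of a loop at $p$ representing it. We write $S(p,R)$ for the set of members of a short basis of length at most $R$. Gromov \cite{Gro78} proved that $\#S(p,R)\le C(n,R)$ when $\dim M=n$ and $\sec\ge-1$. Assuming only $\Ric\ge-(n-1)$, Kapovitch--Wilking \cite{KW} obtained such a bound at some point of $B_1(p)$, but this point cannot be prescribed.

The subject of this paper is the bound at $p$ itself; see \cite{PR} and \cite[Section 3.1]{PanSurvey} for this problem. By scaling, it implies Milnor's conjecture \cite{Mil} that the fundamental group is finitely generated when $\Ric\ge0$. The counterexamples of Bru\`e--Naber--Semola \cite{BNS7,BNS6} and Wu--Yan \cite{WY} therefore rule it out for every $n\ge4$. In dimension three Milnor's conjecture was proved by Liu \cite{Liu}, and again by Pan \cite{Pan3}. These proofs concern $\Ric\geq0$ and do not give the local estimate.

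Our first result decides the remaining case.

\begin{theorem}\label{main three}
Given $R>0$, there is a constant $C=C(R)$ such that every complete pointed manifold $(M,p)$ of dimension $n\le3$ with $\Ric\ge-(n-1)$ satisfies $\#S(p,R)\le C$.
\end{theorem}

Thus Gromov's estimate extends to lower Ricci bounds exactly when $n\le3$.

In higher dimensions, Pan--Rong \cite{PR} proposed to assume that the universal cover $(\widetilde M,\tilde p)$ is non-collapsed. They proved the estimate when, in addition, $\pi_1(M)$ is abelian and its action has a \emph{scaling nonvanishing} property, and they expected both extra hypotheses to be unnecessary. Our second result confirms this up to dimension five.

\begin{theorem}\label{main five}
Given $R,v>0$, there is a constant $C=C(R,v)$ such that every complete pointed manifold $(M,p)$ of dimension $n\le5$ with
\[
\Ric\ge-(n-1),\qquad \vol(B_1(\tilde p))\ge v
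\]
satisfies $\#S(p,R)\le C$.
\end{theorem}

By \cite{WY}, the volume assumption cannot be dropped for $n=4,5$.

We give three applications. The first restates the estimates in topological terms.

\begin{corollary}\label{cor balls}
In the setting of Theorem \ref{main three} or Theorem \ref{main five}, the groups
\[
\mathrm{Im}\big(\pi_1(B_r(p),p)\to\pi_1(M,p)\big),\qquad 0<r\le R/2,
\]
take at most $C+1$ distinct values.
\end{corollary}

The second concerns the conjecture of Pan--Rong that $\pi_1(M)$ is finitely generated if $\Ric\ge0$ and $\widetilde M$ has Euclidean volume growth. This was proved for $n=4$ by Huang--Huang \cite{HH} and for $n=5$ by Huang \cite{Huang}. Their arguments study the asymptotic cones of one fixed manifold, after Wilking's reduction \cite{Wil} to an abelian subgroup, and they do not bound the short basis. We obtain a uniform version.

\begin{corollary}\label{cor open}
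Let $M$ be complete of dimension $n\le5$, with $\Ric\ge0$ and $\vol(B_r(\tilde p))\ge vr^n$ for all $r>0$. Then every short basis, at every point of $M$, has at most $C(v)$ members.
\end{corollary}

The third is a new case of the same conjecture in all dimensions. In contrast with \cite[Theorem 1.2]{Huang}, it makes no assumption on the asymptotic cones of $M$.

\begin{theorem}\label{thm rank}
Let $M$ be an open manifold of dimension $n\ge5$ with $\Ric\ge0$ whose universal cover has Euclidean volume growth. If $\pi_1(M)$ contains $\Z^{n-4}$, then it is finitely generated.
\end{theorem}

The proofs are by contradiction. In the non-collapsed case, monotonicity of the volume ratio lets us find a long range of scales on which the cover is almost conical and which still contains many short generators. Each of these generators forces a change in the limit group: its rotational part gains elements, or loses its fixed points on a three-dimensional cross-section, or its orbit gains a dimension. We show that a finite list of such changes cannot be undone at larger scales, and that they account for all the generators. This requires the limit orbits to be unbounded. The other possibility is a large finite group, which we exclude by the Lefschetz theorem and a degree argument. In dimension three we work on the universal cover of a small ball. There a large finite group is excluded by three-manifold topology, and if the cover collapses then the manifold looks one-dimensional.

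Several ideas come from earlier work. The irreversibility argument is a form of Pan's critical rescaling \cite{Pan19}; compare \cite[Section 2.2]{Huang}. We phrase it like the attractor arguments of Conley \cite{Con}, so that it applies to a finite range of scales in a sequence of manifolds. Fixed points on the cross-section, and orientation in the torsion case, were used for abelian groups by Huang \cite{Huang}. The collapsed case of Theorem \ref{main three} follows the outline of \cite{Pan3}. All topological information on limit spaces comes from Bru\`e--Pigati--Semola \cite{BPS}.

Section \ref{sec prelim} contains background on limit spaces and on short generators. In Section \ref{sec proof} we establish the key estimate, Theorem \ref{key}, and then prove Theorem \ref{main five} and Theorem \ref{main three}, in this order. The applications are proved in Section \ref{sec appl}, and Section \ref{sec disc} contains some remarks and questions.

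\section{Preliminaries}\label{sec prelim}

A \emph{triple} $z=(X,p,G)$ consists of a pointed proper metric space and a closed group of isometries. Triples converge in the pointed equivariant Gromov--Hausdorff topology \cite{FY}, which is metrizable. We write $z/\sigma$ for $z$ with distances divided by $\sigma$, and $\sigma_i\ll\sigma_i'$ if $\sigma_i/\sigma_i'\to0$. We pass to subsequences without comment.

We use volume convergence, the splitting theorem and the volume cone theorem \cite{Col,CC96,CC97}, and the fact that the isometry group of a Ricci limit space is a Lie group \cite{CC00,CN}. These results are local, as is Theorem \ref{nss} below. When $n=3$ we apply them, as in \cite{KW}, to universal covers of balls. So for $n=3$ we allow incomplete manifolds, provided that a closed ball about the base point, of radius $\gg$ the scales considered, is compact. For $n\geq5$ all manifolds are complete.

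\begin{theorem}[{\cite[Theorem 0.8]{PR}}]\label{nss}
There is $\delta(n,v)>0$ with the following property. Let $(X,p)$ be a limit of $n$-manifolds with $\Ric\ge-(n-1)$ and $\vol(B_1(p_i))\ge v$. Then every nontrivial subgroup of $\Isom(X)$ moves some point of $B_1(p)$ by at least $\delta$.
\end{theorem}

\begin{lemma}\label{orders}
Let $(X_k,p_k,K_k)\to(X,p,K)$, where the $X_k$ are as in Theorem \ref{nss} and the orbits $K_kp_k$ have uniformly bounded diameter. Then there are subgroups of $K_k$ converging to the identity component $K^0$. If $K$ is finite, then $|K_k|=|K|$ for large $k$.
\end{lemma}

\begin{proof}
The group $K$ is compact, and the approximating maps $K_k\to K$ are homomorphisms up to errors tending to zero. The components of $K$ are a definite distance apart. Hence for large $k$ the induced map $K_k\to K/K^0$ is a surjective homomorphism, and its kernel converges to $K^0$. If $K^0$ is trivial, the kernel is trivial by Theorem \ref{nss}.
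\end{proof}

Let $\cL=\cL(n,v)$ be the set of triples $(X,p,G)$ with the following properties:
\begin{itemize}
\item $X$ is a limit of oriented $n$-manifolds $N_i$ with $\Ric\ge-o(1)$, and $\mathcal H^n(B_r(x))\ge vr^n$ for all $x\in X$ and $r>0$;
\item $G$ is a closed subgroup of the limit of groups $\Gamma_i$ of orientation-preserving isometries of $N_i$, each nilpotent of class at most $n$.
\end{itemize}
Then $G$ is nilpotent of class at most $n$. The set $\cL$ is compact by a diagonal argument. It is preserved by rescaling, by moving the base point, and by passing to closed subgroups.

\begin{theorem}[{\cite[Theorems 1.4, 1.6, 1.7, 1.9]{BPS}}]\label{bps}
Let $n\geq5$ and $(X,p,G)\in\cL$.
\begin{enumerate}[(1)]
\item If $X=\R^{n-3}\times C(S)$, then $S$ is homeomorphic to $S^2$.
\item If $X=\R^{n-4}\times C(Z)$, then $Z$ is a topological manifold with universal cover $S^3$.
\item If $X=\R^{n-3}\times W$, then $W$ is homeomorphic to $\R^3$.
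\end{enumerate}
\end{theorem}

We also need Ker\'ekj\'art\'o's theorem that a compact group of homeomorphisms of $S^2$ is topologically conjugate to a subgroup of $O(3)$; see \cite{Kol}. In particular, a compact group of homeomorphisms of $\R^2$ has a fixed point.

\begin{lemma}\label{degree}
Let $N_i\to X$ be a non-collapsed convergence of oriented $n$-manifolds with Ricci curvature bounded below. Let $U\subset X$ be a connected open set which is an orientable topological manifold. Then there are continuous maps $f_i$ from open subsets of $N_i$ to $U$ which realize the convergence on compact subsets of $U$, and which have degree $\pm1$ over any given compact connected set for large $i$. Consequently, if $g$ is a limit of orientation-preserving isometries and $gU=U$, then $g$ preserves the orientation of $U$.
\end{lemma}

\begin{proof}
Realize the convergence inside one proper metric space. Since $U$ is an absolute neighborhood retract, there is a retraction onto $U$ of an open set $O$ with $O\cap X=U$. Let $f_i$ be its restriction to $N_i\cap O$. Given a compact connected $Q\subset U$, choose an open set $D\supset Q$ with compact closure in $O$. For large $i$ the set $f_i(N_i\cap\partial D)$ misses $Q$. So $f_i|_{N_i\cap D}$ has a degree, which is the same over all points of $Q$.

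We may assume that $Q$ contains a regular point $x$. Let $x_i\to x$. By the Reifenberg theorem \cite[Appendix 1]{CC97}, \cite[Theorem 7.10]{CJN}, there are $r>0$ and uniformly bi-H\"older embeddings $u_i:B_r(x_i)\to\R^n$. They converge to an embedding $u$ of $B_r(x)$. As $u\circ f_i-u_i\to0$ uniformly on $B_{r/2}(x_i)$, the degree is $\pm1$.

Finally, suppose $g_i\to g$. Then $f_i\circ g_i$ and $g\circ f_i$ are uniformly close on compact sets, so they have the same degree. Hence $g$ has degree $+1$.
\end{proof}

Next let $X$ be a metric cone with vertex $p$, where $(X,p,G)\in\cL$. The vertices of $X$ form a Euclidean space $\cV$ with origin $p$. We have $X=\cV\times C(Z)$ and $\Isom(X)=\Isom(\cV)\times\Isom(Z)$. Every isometry $g$ is the composition of an isometry $\rho(g)$ fixing $p$ with the translation by $gp\in\cV$. The map $\rho$ is a homomorphism. If such cones converge and $g_k\to g$, then $\rho(g_k)\to\rho(g)$. Put
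\[
K(G)=\overline{\rho(G)},\qquad F(G)=\{w\in\cV: K(G)w=w\}.
\]
The isotropy group $G_p$ is contained in $K(G)$. Also $(X,p,K(G))\in\cL$, because $K(G)$ is contained in every blow-down of $G$. Write $\cV=F\oplus F^\perp$ with $F=F(G)$. Then $G$ acts on $F$ by translations and on $F^\perp$ by affine isometries.

\begin{lemma}\label{center}
The action of $G$ on $F^\perp$ has a unique fixed point $o$. If $Gp$ is unbounded, then $F\ne0$. If $G$ has a closed subgroup $\R^k$, then $\dim F\ge k$.
\end{lemma}

\begin{proof}
The linear part of the action has no nonzero fixed vector, which gives uniqueness. If $F^\perp\ne0$, the image of $G$ in $\Isom(F^\perp)$ is a nontrivial nilpotent group, so it has a central element $c\ne1$. The translation vector of $c$ on its set of minimal displacement is fixed by the linear part of $G$, hence is zero. So the fixed set of $c$ is a nonempty proper $G$-invariant affine subspace, and existence follows by induction on the dimension. Now $G$ acts properly on $F\times\{o\}$ by translations. This gives the other two statements.
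\end{proof}

We call $(X,p,G)$ \emph{centered} if $o=0$. Equivalently, $\rho(G)$ fixes every point of $Gp$, so this is a closed condition. In this case $Gp$ is a closed additive subgroup of $\cV$.

We now turn to short generators. Let $\Gamma$ act freely, discretely and isometrically on $(N,p)$. Put $|\gamma|=d(\gamma p,p)$ and
\[
\Gamma(r)=\langle\gamma:|\gamma|\le r\rangle,\qquad \Gamma(r-)=\langle\gamma:|\gamma|<r\rangle .
\]
We call $r$ a \emph{jump} if $\Gamma(r)\ne\Gamma(r-)$. The jumps are exactly the lengths of the members of a short basis. Two distinct members satisfy $d(\gamma_jp,\gamma_kp)\ge\max\{|\gamma_j|,|\gamma_k|\}$. By volume comparison, if $\Ric\ge-(n-1)$, then at most $C(n,L,R)$ members have length in an interval $[r,Lr]\subset(0,R]$. So to prove Theorems \ref{main three} and \ref{main five} it suffices to bound the number of jumps in $(0,1]$.

The following observations are due to Pan \cite{Pan3} and Sormani \cite{Sor}.

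\begin{lemma}\label{jump}
Let $r$ be a jump, and let $\gamma\notin\Gamma(r-)$ have length $r$.
\begin{enumerate}[(1)]
\item The orbit $\Gamma p$ is the union of two sets at distance at least $r$, one containing $p$ and the other $\gamma p$.
\item A midpoint of $p$ and $\gamma p$ has distance $r/2$ from $\Gamma p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\Gamma(r-)p$ and its complement. For (2), if $\beta p$ were closer to the midpoint, then $\beta$ and $\beta^{-1}\gamma$ would both be shorter than $r$.
\end{proof}

Consider a sequence $z_i=(N_i,p_i,\Gamma_i)$ of such actions, and intervals $I_i=[a_i,b_i]$ with $\Ric_{N_i}\ge-o(b_i^{-2})$. A \emph{limit along $I_i$} is a limit of a subsequence of $z_i/\sigma_i$ with $\sigma_i\in I_i$. We say that $I_i$ is
\begin{itemize}
\item \emph{rich} if the number of jumps of $\Gamma_i$ in $I_i$ tends to infinity;
\item \emph{conical} if, for some $v>0$, every limit along $I_i$ is a metric cone with vertex $p$ and $\mathcal H^n(B_1(p))\ge v$.
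\end{itemize}
If $I_i$ is rich, then $a_i\ll b_i$. A rich sequence can be cut into any fixed number, or a slowly growing number, of consecutive rich pieces. If two pieces are not adjacent, the scales in one are $\ll$ those in the other.

\begin{lemma}\label{conical}
If $I_i$ is rich and $\vol(B_{b_i}(p_i))\ge vb_i^n$, then $I_i$ contains a rich conical sequence of subintervals.
\end{lemma}

\begin{proof}
The Bishop--Gromov ratio at $p_i$ is monotone on $I_i$, and lies between $1$ and a positive constant. Cut $I_i$ into $k_i\to\infty$ rich pieces. On one of them the variation of the ratio tends to zero. Cut this piece into three rich pieces and keep the middle one. Every limit along it is a volume cone, hence a metric cone, with vertex $p$.
\end{proof}

\begin{lemma}\label{index}
Suppose $I_i$ is rich for $\Gamma_i$, and let $H_i\subset\Gamma_i(b_i)$ be a subgroup of index at most $m$. Then $I_i$ is rich for $H_i$, and
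\[
\diam\big(H_i(2ma_i)p_i\big)\ge\diam\big(\Gamma_i(a_i)p_i\big)-2ma_i .
\]
\end{lemma}

\begin{proof}
We omit $i$. For $r\le b$, the subgroup $\Gamma(r)\cap H$ has coset representatives in $\Gamma(r)$ of length at most $(m-1)r$. By Schreier's lemma, $\Gamma(r)\cap H\subset H(2mr)$. These two facts give the diameter bound.

Given $k$, for large $i$ there are $k$ disjoint intervals $[r,2mr']\subset I$ with $r<r'$ and $\Gamma(r)\ne\Gamma(r')$. If $H$ has no jump in such an interval, then
\[
\Gamma(r')\cap H\subset H(2mr')=H(r)\subset\Gamma(r).
\]
So the index $[\Gamma(t):\Gamma(t)\cap H]$ is strictly larger at $t=r'$ than at $t=r$. This index is nondecreasing in $t$ and at most $m$. Hence $H$ has at least $k-m$ jumps in $I$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1, Corollary 4]{KW}}]\label{margulis}
There are $\epsilon(n)>0$ and $m(n)$ such that if $M^n$ is complete with $\Ric>-(n-1)$, then the image of $\pi_1(B_{\epsilon}(p),p)\to\pi_1(B_1(p),p)$ has a nilpotent subgroup of class at most $n$ and index at most $m$. If $\Ric\ge0$, then $\pi_1(M)$ itself has such a subgroup.
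\end{theorem}

\section{Proof of the main theorems}\label{sec proof}

We first bound the number of jumps when the limit groups fix enough directions. This covers groups with large orbits. We then treat finite groups in dimension five, and finally the collapsed case in dimension three.

\begin{theorem}\label{key}
Let $n=3$ or $n\ge5$, and put $d=\max\{1,n-4\}$. Suppose the $N_i$ are oriented, and the $\Gamma_i$ preserve the orientation and are nilpotent of class at most $n$. Suppose that $I_i$ is conical and that $\dim F(G)\ge d$ for every limit $(X,p,G)$ along $I_i$. Then $I_i$ is not rich.
\end{theorem}

The proof needs some preparation. Let $\cK$ be a compact set of triples which is invariant under rescaling. A \emph{trap} in $\cK$ is a pair of subsets $\cA\subset\cB$, with $\cA$ closed and $\cB$ open, such that for $w_k\in\cK$,
\begin{equation}\label{trap}
w_k\to w\in\cB,\quad t_k\to\infty,\quad w_k/t_k\to w'\qquad\Longrightarrow\qquad w'\in\cA .
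\end{equation}

\begin{lemma}\label{persist}
Let $(\cA,\cB)$ be a trap and let $\sigma_i\ll\sigma_i'$. Suppose that all limits of $z_i$ along $[\sigma_i,\sigma_i']$ lie in $\cK$. If $z_i/\sigma_i\to z\in\cB$ and $z_i/\sigma_i'\to z'$, then $z'\in\cA$. In particular, $z$ and $z'$ cannot both lie in $\cB\setminus\cA$.
\end{lemma}

\begin{proof}
Put $\mathcal E=\cA\cup\{z\}$. Choose $\eta>0$ so that the compact set
$\mathcal U=\{w\in\cK:\mathrm{dist}(w,\mathcal E)\le\eta\}$
lies in $\cB$. By \eqref{trap} and compactness, there is $L>1$ such that $\mathrm{dist}(w/L,\mathcal E)<\eta/2$ for all $w\in\mathcal U$.

We claim that for large $i$,
\[
\mathrm{dist}\big(z_i/(L^j\sigma_i),\mathcal E\big)\le\eta\qquad\text{whenever } j\geq0\text{ and }L^j\sigma_i\le\sigma_i' .
\]
Otherwise let $j_i\ge1$ be the first failure. Then $z_i/(L^{j_i-1}\sigma_i)$ converges to some $w\in\mathcal U$. So $z_i/(L^{j_i}\sigma_i)\to w/L$, which contradicts the choice of $L$.

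Given $k$, choose $j=j(i)$ with $\sigma_i'/(L^j\sigma_i)\in[L^k,L^{k+1})$ and pass to a limit. This shows that $z'=w_k/t_k$ for some $w_k\in\mathcal U$ and $t_k\ge L^k$. Now let $k\to\infty$ and apply \eqref{trap}.
\end{proof}

Let $\cK_1\subset\cL$ consist of the triples for which $X$ is a cone with vertex $p$ and $\dim F(G)\ge d$. It is compact and invariant under rescaling.

Suppose $n\ge5$, and let $K$ be a compact group of isometries of such a cone which fixes pointwise an $(n-4)$-dimensional linear subspace $E\subset\cV$. Write $X=E\times C(Y)$. We call $K$ \emph{tight} if it has no fixed point on $Y$. This says that the fixed set of $K$ in $X$ is an $(n-4)$-dimensional linear subspace of $\cV$, so it does not depend on the choice of $E$. The next lemma shows that tightness passes to limits.

\begin{lemma}\label{tight closed}
Let $n\ge5$ and $(X_k,p_k,K_k)\to(X,p,K)$ in $\cK_1$, where $K_k$ fixes $p_k$. If every $K_k$ is tight, then so is $K$.
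\end{lemma}

\begin{proof}
Write $X_k=E_k\times C(Y_k)$, where $E_k$ is the fixed set of $K_k$. We may assume $E_k\to E$ and $Y_k\to Y$. Suppose that $K$ fixes a point of $Y$. Then
\[
d_k=\min_{y\in Y_k}\diam(K_ky)
\]
is positive and tends to zero. Let $y_k$ attain the minimum, viewed as a point at radius one in $\{0\}\times C(Y_k)$. Then $(X_k,y_k,K_k)/d_k$ converges to a triple $(\R^{n-3}\times W,w,K')\in\cL$. The group $K'$ acts trivially on $\R^{n-3}$. All its orbits in $W$ have diameter at least one, and $\diam(K'w)=1$. So $K'$ is a compact nilpotent Lie group acting effectively and without fixed points on $W$. By Theorem \ref{bps}(3), $W$ is homeomorphic to $\R^3$.

Choose a central subgroup of $K'$ of prime order $q$, and let $P$ be its fixed set. By Smith theory (\cite[Chapter III]{Bre72}, \cite[Chapter V]{Bor}), $P$ is a nonempty $\Z_q$-acyclic $\Z_q$-cohomology manifold of dimension at most two, and its codimension is even if $q$ is odd. In these dimensions a cohomology manifold is a topological manifold \cite[V.16.32]{Bre97}. Hence $P$ is a point, a line or a plane. The compact group $K'$ preserves $P$, so it fixes a point of $P$. This is a contradiction.
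\end{proof}

\begin{lemma}\label{traps}
The following pairs are traps in $\cK_1$:
\begin{align*}
\cA_m&=\{|G_p|\ge m\}, & \cB_m&=\{|K(G)|\ge m\} && (m\ge2),\\
\cA_*&=\{G_p\text{ is tight}\}, & \cB_*&=\{K(G)\text{ is tight}\} && (\text{if }n\ge5).
\end{align*}
\end{lemma}

\begin{proof}
The inclusions $\cA\subset\cB$ follow from $G_p\subset K(G)$. Suppose $(X_k,p_k,G_k)\to(X,p,G)$ in $\cK_1$.

The isotropy groups at $p_k$ converge to a subgroup of $G_p$. So $\cA_m$ is closed by Lemma \ref{orders}, and $\cA_*$ is closed by Lemma \ref{tight closed}.

Every element of $\rho(G)$ is a limit of elements of $\rho(G_k)$, so $\cB_m$ is open. If $K(G_k)$ fixes an $(n-4)$-dimensional subspace $E_k$ and a point of the corresponding cross-section $Y_k$, then $K(G)$ fixes their limits. So $\cB_*$ is open.

Finally let $t_k\to\infty$, and identify $X_k/t_k$ with $X_k$ by the dilation about $p_k$. Then $g_k\in G_k$ acts as $\rho(g_k)$ followed by the translation by $t_k^{-1}g_kp_k$. If $g_k\to g$, these isometries converge to $\rho(g)$. So the limit of the rescaled triples is $(X,p,G')$ with $G'_p\supset K(G)$. This proves \eqref{trap}.
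\end{proof}

The point of the next lemma is that finitely many of these traps suffice.

\begin{lemma}\label{off center}
If $(X,p,G)\in\cK_1$ is not centered, then it lies in $\cB_m\setminus\cA_m$ for some $m\le2^{n+1}+1$, or in $\cB_*\setminus\cA_*$.
\end{lemma}

\begin{proof}
Put $F=F(G)$ and $K=K(G)$. Let $e=o/|o|\in F^\perp$, with $o$ as in Lemma \ref{center}. The vector $e$ is fixed by $G_p$ but not by $K$, so $G_p\ne K$. If $|G_p|\le2^{n+1}$, we may take $m=|G_p|+1$. This always applies when $n=3$, since $G_p$ then fixes a plane in $\cV$ and has order at most two.

Assume now that $n\ge5$ and $|G_p|>2^{n+1}$. The group $G_p$ is not tight, because it fixes both $F$ and $e$. We must show that $K$ is tight. Otherwise, choose $E\subset F$ of dimension $n-4$, write $X=E\times C(Y)$, and let $y\in Y$ be fixed by $K$. The $F^\perp$-component of $y$ is fixed by $K$, so it is zero. Hence a tangent cone of $X$ at $y$ has the form
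\[
E\times\R\times C(S),
\]
where $\R$ is the radial direction and $F^\perp$ is a Euclidean factor of $C(S)$. In particular $e\in S$.

Under this blow-up $G_p\subset K$ converge to compact groups $\hat H\subset\hat K$. They act trivially on $E\times\R$, and they act on $F^\perp$ as $G_p$ and $K$ do. So $e$ is fixed by $\hat H$ but not by $\hat K$. By Lemma \ref{orders}, $|\hat H|>2^{n+1}$.

By Theorem \ref{bps}(1), $S$ is a $2$-sphere. By Lemma \ref{degree}, $\hat K$ preserves its orientation. So $\hat K$ is conjugate to a closed subgroup of $SO(3)$, nilpotent of class at most $n$. Such a subgroup is cyclic, a circle, or dihedral of order at most $2^{n+1}$. The last case is excluded. In the first two cases $\hat K$ fixes two points and acts freely elsewhere. As $\hat H$ is nontrivial and fixes $e$, the whole of $\hat K$ fixes $e$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
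Suppose that $I_i$ is rich. All limits along $I_i$ lie in $\cK_1$.

{\bf Step 1.} We find a rich sequence of subintervals along which every limit is centered. Let $Q$ be the number of traps listed in Lemma \ref{off center}. Cut $I_i$ into $2Q+1$ rich pieces, and consider the $Q+1$ odd-numbered ones in turn. If the piece under consideration has a limit which is not centered, pass to the subsequence defining this limit and go on to the next piece. If this happened $Q+1$ times, two of the limits would lie in $\cB\setminus\cA$ for the same trap. This contradicts Lemma \ref{persist}. So, along a subsequence, one piece $I_i'$ has only centered limits.

{\bf Step 2.} Let $\cK_2\subset\cK_1$ be the compact set of centered triples. Their orbits $Gp$ are closed additive subgroups of $\cV$. For $1\le j\le n$ put
\[
\cA'_j=\{Gp\text{ contains a $j$-dimensional subspace}\},\qquad
\cB'_j=\{\dim\operatorname{span}(Gp)\ge j\}.
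\]
Orbits converge when triples do, so $\cA'_j$ is closed and $\cB'_j$ is open in $\cK_2$. Suppose $w_k\to w\in\cB'_j$. Then the orbit in $w_k$ contains $j$ vectors which converge to independent vectors. So it contains a lattice which is $C$-dense in a $j$-dimensional subspace, with $C$ independent of $k$. This gives \eqref{trap}, and $(\cA'_j,\cB'_j)$ is a trap.

If $\sigma_i\in I_i'$ is a jump, then by Lemma \ref{jump}(1) the limit of $z_i/\sigma_i$ has a disconnected orbit $Gp$. It therefore lies in $\cB'_j\setminus\cA'_j$ for $j=\dim\operatorname{span}(Gp)$. Since $I_i'$ is rich, it contains $n+1$ sequences of jumps, each $\ll$ the next. Two of them give the same $j$, which contradicts Lemma \ref{persist}.
\end{proof}

\begin{corollary}\label{small orbit}
Let $n\in\{3,5\}$, let $N_i$ be simply connected, and let $[a_i,b_i]$ be rich, with $\vol(B_{b_i}(p_i))\ge vb_i^n$. Suppose $\Gamma_i(b_i)$ has a nilpotent subgroup of class at most $n$ and uniformly bounded index. Then $\diam(\Gamma_i(a_i)p_i)<b_i$ for large $i$.
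\end{corollary}

\begin{proof}
Suppose not. Let $H_i$ be the orientation-preserving part of the nilpotent subgroup, and let $m$ bound its index. By Lemma \ref{index}, the interval is rich for $H_i$, and the orbit of $H_i(2ma_i)$ has diameter at least $b_i/2$. By Lemma \ref{conical} there are rich conical subintervals whose scales $\sigma_i$ satisfy $a_i\ll\sigma_i\ll b_i$. At these scales $H_i(2ma_i)$ is generated by elements of negligible length, and the diameter of its orbit tends to infinity. So every limit of $H_i$ along these subintervals has an unbounded orbit. Then $F\neq0$ by Lemma \ref{center}, which contradicts Theorem \ref{key}.
\end{proof}

We now consider finite groups, and here the freeness of the action is essential. The following lemma is close to \cite[Lemma 3.2]{HH}. We give a direct proof by degree theory.

\begin{lemma}\label{no rotation}
Let $A_i$ be finite groups acting freely on oriented $5$-manifolds $N_i$ by orientation-preserving isometries, with $\Ric\ge-o(1)$ and $\diam(A_ip_i)\to0$. Then $(N_i,p_i,A_i)$ cannot converge to a triple $(\R^2\times C(S),p,T)\in\cL$ in which $p$ is a vertex and $T$ is a nontrivial torus acting trivially on $\R^2$.
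\end{lemma}

\begin{proof}
Suppose it does, and call the limit space $X$. By Theorem \ref{bps}(1) and Ker\'ekj\'art\'o's theorem, $T=U(1)$, and there is an equivariant homeomorphism $\Phi:X\to\R^3\times\mathbb C$ with $\Phi(p)=0$. Here $U(1)$ acts on $\mathbb C$ by multiplication.

The approximating maps $A_i\to U(1)$ are homomorphisms up to errors tending to zero. The logarithm of the error is a small real $2$-cocycle, and averaging over $A_i$ writes it as the coboundary of a small function. So these maps are uniformly close to characters $\chi_i$.

Take $f_i$ from Lemma \ref{degree} with $U=X$. On $D_i=A_i\cdot B_1(p_i)$ define
\[
\Phi_i(x)=\frac1{|A_i|}\sum_{a\in A_i}\chi_i(a)^{-1}\cdot\Phi\big(f_i(ax)\big).
\]
This map is equivariant, and $\Phi_i-\Phi\circ f_i\to0$ uniformly. Hence $\Phi_i$ has degree $\pm1$ over $0$.

On the other hand, $\Phi_i$ is a section of the oriented vector bundle $(D_i\times\R^5)/A_i$ over the oriented manifold $D_i/A_i$. After a small perturbation this section is transverse to zero. Each of its zeros gives $|A_i|$ zeros of $\Phi_i$ with the same sign. So $|A_i|=1$, which is impossible because $T$ is nontrivial.
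\end{proof}

\begin{proposition}\label{finite}
Let $n=5$, let $N_i$ be oriented, and let $I_i$ be conical. Let $A_i\subset B_i$ be finite groups acting freely by orientation-preserving isometries, nilpotent of class at most $5$. If $\sigma_i=\diam(B_ip_i)\in I_i$ and $\diam(A_ip_i)\ll\sigma_i$, then $|A_i|$ is bounded.
\end{proposition}

\begin{proof}
Suppose $|A_i|\to\infty$, and divide distances by $\sigma_i$. In the limit we obtain a cone $X$ with vertex $p$ and compact groups $A\subset B$, with $Ap=p$ and $\diam(Bp)=1$. By Lemma \ref{orders}, $T=A^0$ is nontrivial, and it is the limit of subgroups $A_i'\subset A_i$.

The group $B^0$ is compact, connected and nilpotent, hence a torus. Conjugation by an element of $B$ acts on its Lie algebra by a unipotent map of finite order, that is, trivially. So $B^0$ is central in $B$. In particular $T$ fixes every point of $Bp$, and hence every point of its affine span $V\subset\cV$.

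If $\dim V\ge2$, the groups $A_i'$ contradict Lemma \ref{no rotation}. So $V$ is a line, $X=V\times C(Z)$, and some $b\in B$ acts on $V$ as a reflection. By Theorem \ref{bps}(2), $Z$ is an orientable rational homology $3$-sphere. By Lemma \ref{degree}, $b$ preserves the orientation of $V\times(0,\infty)\times Z$. So it reverses the orientation of $Z$.

The compact abelian group generated by $b$ and $B^0$ is topologically generated by a single element $g\in bB^0$. On $Z$ this element is homotopic to $b$, so its Lefschetz number is $2$. Thus $g$, and with it $T$, fixes a point $y\in Z$.

Blow up $X$ at $y\in\{p\}\times C(Z)$. The tangent cone has the form $V\times\R\times C(S)$. The limit of $T$ is compact, connected and abelian, and it acts trivially on $V\times\R$. It is nontrivial by Theorem \ref{nss}. By a diagonal argument, this triple is the limit of a sufficiently slow blow-up of $(N_i,A_i')$ at points converging to $y$. This again contradicts Lemma \ref{no rotation}.
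\end{proof}

\begin{proof}[Proof of Theorem \ref{main five}]
Taking a product with a Euclidean space, we may assume $n=5$. If the theorem fails, there are universal covers $(N_i,p_i,\Gamma_i)$ satisfying its hypotheses for which the number of jumps in $(0,1]$ tends to infinity. Discarding the largest jumps, we obtain a rich sequence $[a_i,b_i]$ with $b_i\to0$. By Theorem \ref{margulis} and Lemma \ref{index}, we may replace $\Gamma_i$ by an orientation-preserving nilpotent subgroup of class at most $5$. By volume comparison and Lemma \ref{conical}, we may also assume that $[a_i,b_i]$ is conical.

Choose $r_0<r_1<r_2<r_3<r_4$ in $[a_i,b_i]$, depending on $i$, so that each $[r_j,r_{j+1}]$ is rich and $r_3$ is a jump. Put $A_i=\Gamma_i(r_1)$ and $B_i=\Gamma_i(r_3)$. Corollary \ref{small orbit}, applied to $[r_1,r_2]$ and $[r_3,r_4]$, gives
\[
\diam(A_ip_i)<r_2\ll r_3\le\diam(B_ip_i)<r_4 .
\]
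In particular both groups are finite. Since $[r_0,r_1]$ is rich, $|A_i|\to\infty$. This contradicts Proposition \ref{finite}.
\end{proof}

In dimension three, large finite groups can be excluded without a volume bound. We use a theorem of Epstein \cite{Eps}, \cite[Theorem 9.8]{Hem}: if $W$ is a compact $3$-manifold and $A\subset\pi_1(W)$ is finite of order greater than two, then $W=L\#W'$, where $L$ is closed with finite fundamental group and $A$ is conjugate into $\pi_1(L)$.

\begin{lemma}\label{three finite}
Let $M^3$ be complete with $\Ric\ge-2$, and let $R\le1$. Suppose that some $q\in M$ satisfies $d(p,q)=2R$. Let $A\subset\pi_1(B_R(p),p)$ be a finite subgroup whose elements are all represented by loops of length at most $R$. Then $|A|$ is bounded by a universal constant.
\end{lemma}

\begin{proof}
Assume $|A|>2$. Choose a compact connected submanifold $W\subset B_R(p)$ containing loops that represent the elements of $A$ and homotopies that realize its multiplication table. Then $A$ lifts isomorphically to $\pi_1(W)$. By Epstein's theorem, a $2$-sphere in $W$ bounds a punctured copy $L_0\subset B_R(p)$ of a closed manifold $L$, with $A$ conjugate into $\pi_1(L)$. Therefore
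\[
\pi_1(M)=\pi_1(L)*\pi_1(M\setminus L_0).
\]
So $A$ injects into $\pi_1(M)$, and no nontrivial element of $A$ is conjugate into the second factor.

A loop at $q$ of length less than $2R$ lies in $B_R(q)\subset M\setminus L_0$, so it is conjugate into the second factor. Choose a lift $\tilde q\in\widetilde M$ with $d(\tilde p,\tilde q)=2R$. It follows that the points $a\tilde q$, for $a\in A$, have mutual distances at least $2R$. They all lie within distance $3R$ of $\tilde p$, and volume comparison bounds their number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main three}]
We may assume $n=3$. If the theorem fails, there are manifolds $(M_i,p_i)$ and scales $r_0<r_1<r_2<r_3<r_4\to0$, depending on $i$, such that each $[r_j,r_{j+1}]$ is rich for $\pi_1(M_i,p_i)$. By Lemma \ref{jump}(2), $M_i$ contains points at distance $\gg r_3$ from $p_i$.

Let $(N_i,\tilde p_i)$ be the universal cover of $B_{r_3}(p_i)$, and let $\Pi_i$ be its deck group. For $r<r_3$, the groups $\Pi_i(r)$ and $\Pi_i(r-)$ map onto the corresponding subgroups of $\pi_1(M_i)$. So every jump of $\pi_1(M_i)$ below $r_3$ is a jump of $\Pi_i$. We claim that for large $i$,
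\begin{equation}\label{large orbit}
\diam\big(\Pi_i(r_1)\tilde p_i\big)\ge r_2 .
\end{equation}
Otherwise $\Pi_i(r_1)$ is finite and its elements have length less than $r_2$. Its order tends to infinity because $[r_0,r_1]$ is rich. This contradicts Lemma \ref{three finite} with $R=r_3$.

Cut $[r_1,r_2]$ into three rich pieces $[r_1,s_i]$, $[s_i,s_i']$ and $[s_i',r_2]$. There are two cases.

{\bf Case 1.} Along a subsequence, $\vol(B_{s_i}(\tilde p_i))\ge vs_i^3$ for some $v>0$. By Theorem \ref{margulis}, applied to the rescaled ball $B_{r_3}(p_i)$, the group $\Pi_i(s_i)$ has a nilpotent subgroup of class at most $3$ and bounded index. Corollary \ref{small orbit} for $[r_1,s_i]$ then contradicts \eqref{large orbit}.

{\bf Case 2.} We have $s_i^{-3}\vol(B_{s_i}(\tilde p_i))\to0$. Let $(X,x,G)$ be a limit of $(N_i,\tilde p_i,\Pi_i)$ along $[s_i,s_i']$. By volume comparison, $X$ is collapsed. The quotient $(Y,y)=(X/G,[x])$ is the corresponding limit of $(M_i,p_i)$, and it is unbounded.

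The group $\Pi_i(r_1)$ is generated by elements of negligible length. So by \eqref{large orbit} the component of $x$ in $Gx$ is unbounded. As $G$ is a Lie group, this component is $G^0x$. Hence every orbit of $G^0$ is connected and unbounded.

We show that $Y$ is a line or a ray. Suppose some tangent cone of $Y$ is $\R^k$ with $k\ge2$. Blowing up $X$ at a point above it gives a space $X'$ and a group $G'$ with $X'/G'=\R^k$. Lines lift to $X'$, so $X'=\R^k\times X''$, where $X''$ is a single orbit of $G'$. This orbit is unbounded by the previous paragraph, so it contains a line. Thus $X'$ splits off $\R^3$, and $X'=\R^3$. By volume convergence $X$ is then non-collapsed, a contradiction. So the regular points of $Y$, which exist by \cite{CC97}, have tangent cone $\R$. By \cite{Chen}, $Y$ is a one-dimensional manifold, possibly with boundary. Being unbounded, it is a line or a ray.

Let $t\in[0,\infty]$ be the distance from $y$ to the endpoint of $Y$, with $t=\infty$ for the line. The parameter $t$ identifies the set of pointed lines and rays, with trivial group, with the compact interval $[0,\infty]$. In this set, $\cA=\{0\}$ and $\cB=[0,\infty)$ form a trap.

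We claim that $0<t<\infty$ if the scales defining the limit are jumps of $\Pi_i$. By Lemma \ref{jump}(2), there are $g\in G$ with $d(x,gx)=1$ and a midpoint $u$ of $x$ and $gx$ whose image $\bar u$ satisfies $d(y,\bar u)=1/2$. If $t\in\{0,\infty\}$, the segment from $y$ to $\bar u$ extends to a minimizing segment of length one. Lifting the extension, we find $u'\in X$ with $d(u,u')=1/2$ and $d(u',Gx)=1$. The three points $x,gx,u'$ then have mutual distances $1$, and each has distance $1/2$ from $u$. So a tangent cone at $u$ contains three rays from one point, any two of which form a line. This contradicts the splitting theorem, and proves the claim.

Since $[s_i,s_i']$ is rich, it contains jumps $\sigma_i\ll\sigma_i'$. Both give limits of $(M_i,p_i)$ in $\cB\setminus\cA$, which contradicts Lemma \ref{persist}.
\end{proof}

\section{Applications}\label{sec appl}

\begin{proof}[Proof of Corollary \ref{cor balls}]
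The group $\pi_1(B_r(p),p)$ is generated by loops of length less than $2r$, and every such loop lies in $B_r(p)$. So its image in $\Gamma=\pi_1(M,p)$ is $\Gamma(2r-)$. This subgroup is generated by an initial segment of $S(p,R)$, and there are at most $C+1$ initial segments.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor open}]
By volume comparison the growth assumption holds at every point of $\widetilde M$, and it is invariant under scaling. Apply Theorem \ref{main five} with $R=1$ to $M/\sigma$, and let $\sigma\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rank}]
By Theorem \ref{margulis}, $\pi_1(M)$ has a subgroup $\Gamma$ of finite index which is nilpotent of class at most $n$ and preserves the orientation of $\widetilde M$. It still contains a copy of $\Z^{n-4}$. If $\Gamma$ is not finitely generated, it has arbitrarily large jumps. So there is a rich sequence $[a_i,b_i]$ for $(\widetilde M,\tilde p,\Gamma)$ with $a_i\to\infty$. It is conical because $\widetilde M$ has Euclidean volume growth.

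By Pan--Ye \cite[Corollary 3.2]{PY}, in every equivariant asymptotic cone the limit of a discrete group $\Z^k$ contains a closed subgroup $\R^k$. Lemma \ref{center} then gives $\dim F(G)\ge n-4$ for every limit along $[a_i,b_i]$. This contradicts Theorem \ref{key}. So $\Gamma$ is finitely generated, and so is $\pi_1(M)$.
\end{proof}

\section{Discussion}\label{sec disc}

Our method gives no analogue of Theorem \ref{main five} for $n\ge6$, and the restriction enters twice. Lemma \ref{tight closed} rests on the fact that a compact nilpotent group acting on the three-dimensional factor $W$ has a fixed point. This fails for four-dimensional factors, since the Eguchi--Hanson space has a free isometric involution. In Proposition \ref{finite}, the Lefschetz argument and the final appeal to Lemma \ref{no rotation} both use that $Z$ has dimension three.

The constants in our theorems come from compactness arguments, and so they are not explicit. Gromov's constant, on the other hand, is a packing number.

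\begin{question}
Is there an explicit constant in Theorem \ref{main three}? Can the constant in Theorem \ref{main five} be taken to depend polynomially on $1/v$?
\end{question}

The collapsed case of Theorem \ref{main three} uses only the structure of limit spaces, while Lemma \ref{three finite} uses that $M$ is a manifold. This suggests the following.

\begin{question}
Does Theorem \ref{main three} hold for $\mathrm{RCD}(-2,3)$ spaces?
\end{question}

\end{document}
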